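\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}\ }
\newcommand{\pp}{\mathtt{p}}
\newcommand{\qq}{\mathtt{q}}
\newcommand{\rr}{\mathtt{r}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\sr}{\mathtt{s}}
\newcommand{\tp}{\mathtt{t}}
\newcommand{\uu}{\mathtt{u}}
\newcommand{\vv}{\mathtt{v}}
\newcommand{\ww}{\mathtt{w}}
\newcommand{\zz}{\mathtt{z}}
\newcommand{\lb}[1]{\mathsf{#1}}
\newcommand{\End}{\mathbf{end}}
\newcommand{\df}{\mathsf{df}}
\newcommand{\live}{\mathsf{live}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Hist}{\mathsf{H}}
\newcommand{\Bad}{\mathsf{B}}
\newcommand{\inq}{\mathit{in}}
\newcommand{\outq}{\mathit{out}}
\newcommand{\subdf}{\leqslant_{\mathsf{df}}}
\newcommand{\sublive}{\leqslant_{\mathsf{live}}}
\newcommand{\subreg}{\leqslant_{\mathsf{reg}}}
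\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\init}[1]{\langle #1\rangle}
\newcommand{\plan}{\mathcal{P}}
\newcommand{\sess}{\mathcal{M}}

\begin{document}

\title{Precise Subtyping for Asynchronous\\ Mixed Choice Multiparty Sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Precise Subtyping for Asynchronous Mixed Choice}
\institute{}
\maketitle

\begin{abstract}
A subtyping relation is \emph{precise} if it relates $T'$ to $T$ exactly when
programs of type $T'$ can replace programs of type $T$ in every correct system.
Masters and Yoshida proved preciseness for synchronous mixed choice multiparty
session types, and left the asynchronous case open. This paper determines the
precise subtyping for single sessions over unbounded FIFO queues, with
unrestricted mixed choice in both the types and their contexts. For safety and
deadlock-freedom, it is a coinductive relation with two rules. For safety and
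liveness under fair reception, it is an inclusion of communication histories,
restricted by a game played on the supertype. We prove operational and
denotational preciseness in both cases, for infinite trees and for ordinary
recursive types. The characterisation shows which message reorderings survive
mixed choice; output anticipation does not. Finally, we prove that precise
subtyping for liveness is $\Pi^1_1$-hard. Hence, unlike in the synchronous
case, no coinductive rule system with arithmetical side conditions defines it.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\myparagraph{Precise Subtyping.}
A type system with subsumption accepts more programs as its subtyping relation
grows, and becomes unsound once the relation grows too far. The substitution
principle \cite{LW94} marks the boundary: $T'$ should be a subtype of $T$ when
a program of type $T'$ can take the place of one of type $T$ in any correct
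system. A relation is \emph{sound} if it contains only such pairs,
\emph{complete} if it contains all of them, and \emph{precise} if it is both.
Precise relations are known for binary sessions \cite{CDSY17}, and for
multiparty sessions with synchronous \cite{GJPSY19} and asynchronous
\cite{GPPSY23} communication. In these works every choice is \emph{directed}:
it consists of outputs to one participant, or of inputs from one participant.

\myparagraph{Mixed Choice Multiparty Session Types.}
Multiparty session types \cite{HYC16,SY19} describe the messages that each
participant of a protocol may exchange. \emph{Mixed choice} \cite{PY24} lets a
single choice combine inputs and outputs involving several participants, as
time-outs, interrupts and races require. Masters and Yoshida \cite{MY26} prove
that the subtyping of \cite{PY24} is precise under synchronous communication,
and pose the asynchronous case as future work. Asynchronous calculi with
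non-directed choice exist \cite{PPGSY25,BD26,BHVT26}, but to our knowledge no
precise subtyping has been given for them.

\myparagraph{Precise Asynchronous Mixed Choice Subtyping.}
Neither of the two natural candidates works. The synchronous relation is
incomplete: it separates $\qq!a.\rr!b$ from $\rr!b.\qq!a$, which no
asynchronous context tells apart. The asynchronous relation of \cite{GPPSY23}
becomes unsound. It allows a participant $\pp$ to anticipate an output,
replacing $T=\rr?b.\qq!a$ by $T'=\qq!a.\rr?b$. Consider the context
\begin{equation}
\label{eq:anticipate}
\qq:\ \pp?c+\rr!\lb{go}.\pp?a, \qquad\qquad \rr:\ \qq?\lb{go}.\pp!b .
\end{equation}
With $T$, the message $a$ is sent only after $\qq$ has left its first choice,
and the system terminates correctly. With $T'$, it can reach $\qq$ while $\qq$
accepts only $c$. So the relation has to be found as well as proved precise.
We proceed in four steps.
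\begin{itemize}
\item \textbf{[Step 1]} Attach its queues to a type, and describe it by its
  \emph{histories}, the sequences of messages that enter and leave them.
\item \textbf{[Step 2]} Compare the two types on those histories that a correct
  environment of the supertype can produce.
\item \textbf{[Step 3]} Prove soundness by splitting an execution along its
  history and exchanging one half.
\item \textbf{[Step 4]} Turn a failed comparison into a context that is correct
  with the supertype and incorrect with the subtype.
\end{itemize}

\myparagraph{The first challenge} is to identify the histories in Step~2. The
environment cannot see how a race is resolved. For example, no context is live
with
\begin{equation}
\label{eq:nopartner}
\qq?a.\rr?b+\rr?b.\qq?a.\rr?b ,
\end{equation}
because it cannot know whether to send $b$ once or twice. A precise relation
must therefore place every type below this one. We capture what an environment
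can afford to do by a game on the supertype alone.

\myparagraph{The second challenge} is that a failure of liveness may only be
visible on an infinite history. The context in Step~4 must follow this history
forever, and yet remain live when the supertype departs from it. If contexts
are recursive types, they must do so with finite control. We prove that this
requirement changes the precise relation, and we characterise both versions.

\myparagraph{Contributions.}
We define subtyping relations $\subdf$ for deadlock-freedom, $\sublive$ for
liveness in arbitrary contexts, and $\subreg$ for liveness in recursive
contexts (Defs.~\ref{def:subdf}--\ref{def:subreg}). Our main result is that
each is precise for typing contexts (Thm.~\ref{thm:main}), and operationally
and denotationally precise for processes (Thm.~\ref{thm:operational}). No bound
on queues, termination assumption or restriction on choice is needed.

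We then determine the reorderings that remain sound
(Prop.~\ref{prop:reorder}). We also show that the liveness relations cannot be
presented in the usual coinductive style, since they are $\Pi^1_1$-hard
(Thm.~\ref{thm:hard}).

The results have two limits. First, like \cite{GPPSY23} and unlike
\cite{MY26}, we treat a single session without delegation; we also give each
label a fixed payload sort. Second, our characterisations for liveness assume
that a participant does not ignore a sender forever while repeatedly listening
to it. Under the weaker fairness used in \cite{MY26,PPGSY25} we prove the
hardness result, but give no characterisation.

\section{Asynchronous Mixed Choice Multiparty Session Calculus}
\label{sec:calc}

This section defines the calculus and its correctness properties.

\myparagraph{Syntax and Semantics.}
Roles are ranged over by $\pp,\qq,\rr$ and labels by $m$. Each label has a
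payload sort, $\lb{int}$ or $\lb{bool}$. Expressions $e$ are as in \cite{MY26}.
We only use that a closed, well-sorted expression evaluates to a value of its
sort. An \emph{action} $\alpha$ is an output $\qq!m$ or an input $\qq?m$.

\begin{definition}[Processes and Sessions]\rm
\label{def:proc}
\emph{Processes} are the possibly infinite terms given by
\[
P ::= \mathbf{0}\ \mid\ \textstyle\sum_{i\in I}\pi_i.P_i\ \mid\
\lb{if}\,e\,\lb{then}\,P\,\lb{else}\,P'
\qquad
\pi ::= \qq!m\langle e\rangle\ \mid\ \qq?m(x).
\]
Here $I$ is finite and non-empty, and the prefixes of a sum have distinct
actions. A process contains finitely many actions and no infinite chain of
conditionals. A term is \emph{regular} if it has finitely many subterms, that
is, if a guarded $\mu$-term denotes it. A \emph{session} $\sess$ assigns closed
processes to finitely many roles, and no role addresses itself. All other roles
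behave as $\mathbf 0$.
\end{definition}

\begin{definition}[Operational Semantics]\rm
A \emph{configuration} is a session together with one FIFO queue for each
ordered pair of roles. Initially all queues are empty. Leading conditionals are
evaluated silently. A role $\rr$ has two kinds of \emph{step}.
\begin{itemize}
\item With a summand $\qq!m\langle e\rangle.P$, where $e$ evaluates to $v$, it
  may append $m(v)$ to the queue from $\rr$ to $\qq$ and continue as $P$.
\item With a summand $\qq?m(x).P$, it may remove a message $m(v)$ from the head
  of the queue from $\qq$ to $\rr$ and continue as $P\{v/x\}$.
\end{itemize}
Role $\rr$ \emph{listens to} $\qq$ if it has a summand that inputs from $\qq$.
There is a \emph{mismatch} if $\rr$ listens to $\qq$ but has no summand for the
label at the head of the queue from $\qq$. An \emph{error} is a mismatch, or a
leading condition or payload that has no value of the required sort. A
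configuration is \emph{final} if all processes are $\mathbf 0$ and all queues
are empty.
\end{definition}

\begin{definition}[Properties]\rm
\label{def:prop}
A \emph{path} is a finite or infinite sequence of steps from the initial
configuration. The \emph{tasks} are ``$\rr$ moves'' and ``$\rr$ receives from
$\qq$''. A path is:
\begin{itemize}
\item \emph{fair} if each task is performed infinitely often or, from some
  configuration on, is never enabled;
\item \emph{just} if this holds for the tasks ``$\rr$ moves'';
\item \emph{good} if it has no error, every role reaches $\mathbf 0$ or moves
  infinitely often, and every message sent is received.
\end{itemize}
We write $\df(\sess)$ if no reachable configuration has an error, and every
reachable configuration without steps is final. We write $\live(\sess)$ if
every fair path is good.
\end{definition}

For directed choice, fair and just paths coincide. They differ for the server
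$S=\qq?\lb{req}.\qq!\lb{res}.S+\rr?\lb{req}.\rr!\lb{res}.S$ with two looping
clients. Its synchronous version is live in \cite{MY26}. With queues it is live
in our sense, whereas a just path may leave one request unanswered forever.

\begin{lemma}[Fair Scheduling]
\label{lem:sched}
Every finite path extends to a fair path, computably so if the session is
regular. Hence $\live(\sess)$ implies $\df(\sess)$.
\end{lemma}
\begin{proof}
Only finitely many tasks can ever be enabled. Keep them in a list. Repeatedly
perform the first enabled task and move it to the end. Whenever a task is
enabled but not chosen, it advances in the list. So a task that is enabled
infinitely often is chosen infinitely often. The argument is unaffected if
messages are added to the queues from outside between steps. For the last
claim, note that a finite path ending without an enabled step is fair. \qed
\end{proof}

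\section{Types, Subtyping and Typing System}
\label{sec:types}

This section introduces types and their histories, the three subtyping
relations, and the typing system.

\begin{definition}[Types and Typing Contexts]\rm
\emph{Types} are the possibly infinite terms
$T ::= \End \mid \sum_{i\in I}\alpha_i.T_i$, subject to the conditions of
Def.~\ref{def:proc}. We omit trailing $\End$s, and write $\In(T)$ for the set
of inputs occurring in $T$. A \emph{typing context} $\Delta$ assigns types to
finitely many roles. It has the semantics and properties of
\S\,\ref{sec:calc}, with payloads erased.
\end{definition}

From now on $\pp$ is the role whose type is being replaced. Its types do not
mention $\pp$, and $\pp$ is outside the domain of $\Delta$. For
$\varphi\in\{\df,\live\}$, we call $\Delta$ a \emph{$\varphi$-partner} of $T$
if $\varphi(\Delta,\pp:T)$.

\myparagraph{Histories.}
We first equip a type with its queues (Step~1).

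\begin{definition}[Runs and Histories]\rm
\label{def:runs}
A \emph{state} is a triple $(U,\inq,\outq)$, where $U$ is a type and
$\inq,\outq$ map roles to queues of labels. It has the following steps.
\begin{itemize}
\item \emph{Internal steps}: $U$ performs $\qq!m$ and appends $m$ to
  $\outq(\qq)$, or performs $\qq?m$ and removes $m$ from the head of
  $\inq(\qq)$.
\item \emph{Arrivals}, marked $\qq?m$ and always possible: $m$ is appended to
  $\inq(\qq)$.
\item \emph{Deliveries}, marked $\qq!m$: $m$ is removed from the head of
  $\outq(\qq)$.
\end{itemize}
A \emph{run of $T$} is a finite or infinite sequence of steps from
$(T,\epsilon,\epsilon)$. Its \emph{history} is the sequence of its marks. Fair
and good runs are defined as in Def.~\ref{def:prop}, for the role $\pp$ and the
queues $\inq$, with an additional task ``deliver to $\qq$'' for each $\qq$.
Thus a fair run delivers all its outputs. We put
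\begin{align*}
\Hist(T)&=\{\text{histories of fair runs of }T\},\\
\Bad(T)&=\{\text{histories of fair runs of $T$ that are not good}\}.
\end{align*}
\end{definition}

By the scheduling of Lem.~\ref{lem:sched}, every sequence of arrivals is the
sequence of arrivals of some fair run of $T$.

\myparagraph{Subtyping.}
For a set $X$ of states, let $X/\alpha$ be the set of states reached from $X$
by a step marked $\alpha$ followed by internal steps. Extend this notation to
finite histories. Let $\init T$ be the set of states reached from
$(T,\epsilon,\epsilon)$ by internal steps. The set $\obs(X)$ of
\emph{observations} contains:
\begin{itemize}
\item $\lb{on}$, if $X$ is non-empty;
\item $\lb{err}$, if some state in $X$ has a mismatch;
\item $\lb{quiet}$, if some state in $X$ has no internal step and has empty
  $\outq$;
\item $\lb{stuck}$, if some state in $X$ has no internal step and is not
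  $(\End,\epsilon,\epsilon)$.
\end{itemize}

\begin{definition}[Subtyping for Deadlock-Freedom]\rm
\label{def:subdf}
Define $\leqslant$ on sets of states coinductively by
\[
\frac{\lb{err}\in\obs(X)}{X'\leqslant X}
\qquad\qquad
\frac{\obs(X')\subseteq\obs(X)\qquad
      \forall\alpha.\ X'/\alpha\leqslant X/\alpha}{X'\leqslant X}
\]
and let $T'\subdf T$ iff $\init{T'}\leqslant\init T$.
\end{definition}

Call a finite history $h$ \emph{$T$-safe} if $\lb{err}\notin\obs(\init T/g)$
for all prefixes $g$ of $h$, including $h$. Unfolding the rules,
$T'\subdf T$ holds iff
\begin{equation}
\label{eq:df}
\obs(\init{T'}/h)\subseteq\obs(\init T/h)\quad\text{for all $T$-safe }h .
\end{equation}

Deadlock-freedom lets an environment diverge, so it can afford any $T$-safe
history. Liveness obliges it to keep serving $T$, which is a game. In each
round an opponent presents a delivery or passes ($*$), and the environment then
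sends a message or passes.

\begin{definition}[Subtyping for Liveness]\rm
\label{def:sublive}
A \emph{strategy} $f$ for $T$ maps each non-empty finite sequence of outputs
and passes to an element of $\In(T)\cup\{*\}$. Its \emph{outcomes} are the
histories obtained by erasing $*$ from the infinite sequences
\[
\xi_1\ f(\xi_1)\ \xi_2\ f(\xi_1\xi_2)\ \xi_3\ \cdots
\]
It \emph{wins from} a finite history $g$ if $gk\notin\Bad(T)$ for every outcome
$k$. A history $h$ is \emph{usable} for $T$ if $h\notin\Bad(T)$, its arrivals
lie in $\In(T)$, and from each of its finite prefixes some strategy wins.

We let $T'\sublive T$ iff every $h\in\Hist(T')$ that is usable for $T$ lies in
$\Hist(T)\setminus\Bad(T')$.
\end{definition}

A regular context cannot aim at an arbitrary single history. It can only aim
at an effectively presented family of them.

\begin{definition}[Subtyping for Liveness in Regular Contexts]\rm
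\label{def:subreg}
A \emph{plan} $\plan$ for $T$ is a non-empty tree contained in $\mathbb N^*$
with the following data.
\begin{itemize}
\item Each edge is marked by an output, an element of $\In(T)$, or $*$.
\item Each node $\nu$ has a strategy $f_\nu$ that wins from the history $g_\nu$
  spelled by the path to $\nu$.
\end{itemize}
We require that the set $|\plan|$ of histories spelled by infinite branches is
disjoint from $\Bad(T)$. The plan is \emph{effective} if the tree, the marks
and the map $(\nu,\vec\xi)\mapsto f_\nu(\vec\xi)$ are computable. A type $T'$
\emph{passes} $\plan$ if
\begin{enumerate}
\item $|\plan|$ is disjoint from $\Bad(T')$, and
\item if $|\plan|$ meets $\Hist(T')$, then it meets $\Hist(T)$.
\end{enumerate}
We let $T'\subreg T$ iff $T'$ passes every effective plan for $T$.
\end{definition}

The usable histories are exactly those spelled by plans with a single infinite
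branch and no other nodes. So $T'\sublive T$ iff $T'$ passes all such plans.

\begin{example}[Subtyping]\rm
\begin{enumerate}
\item The time-out $\qq!a.\rr?b+\rr?b.\qq!a$ has the same observations and the
  same sets $\Hist$ and $\Bad$ as $\qq!a.\rr?b$. The two are equivalent in all
  three relations.
\item For the type \eqref{eq:nopartner}, every history without deliveries is in
  $\Bad$. No strategy wins from $\epsilon$, so every type lies below it in
  $\sublive$ and $\subreg$.
\item We have $\rr?b.\qq?a\sublive\qq?a.\rr?b$. This fails for $\subdf$, since
  the history $\rr?c$ is safe for the supertype only.
\item Let $A=\qq!a.A$ and $T=\qq!a.T+\rr?b.T$. Then $A\subdf T$. This fails for
  $\sublive$, since $(\rr?b)(\qq!a)^\omega$ is usable for $T$ and lies in
  $\Bad(A)$.
\end{enumerate}
\end{example}

\myparagraph{Typing System.}
We treat three \emph{settings} at once. Each fixes a property $\varphi$, a
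relation $\preceq$, and the class of all types and processes considered:
\[
(\df,\ \subdf,\ \text{all or regular}),\qquad
(\live,\ \sublive,\ \text{all}),\qquad
(\live,\ \subreg,\ \text{regular}).
\]

\begin{definition}[Type Judgements]\rm
\label{def:typing}
Let $\Gamma$ assign sorts to variables. Then $\Gamma\vdash P:T$ is the largest
relation in which every judgement satisfies one of the following.
\begin{itemize}
\item $P=\mathbf 0$ and $T=\End$.
\item $P$ is a conditional with a boolean guard, and both branches have type
  $T$.
\item $P$ and $T$ are sums, and:
  (i) they listen to the same roles, and every input of $T$ is an action of $P$;
  (ii) every output of $P$ is an action of $T$, and $P$ has an output if $T$ has;
  (iii) payloads have the sorts of their labels;
  (iv) after each shared action, the continuation of $P$ has the type of the
  continuation of $T$, with $\Gamma$ extended by the bound variable for inputs.
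\end{itemize}
Let $\sem T$ be the set of closed $P$ such that $\vdash P:U$ for some
$U\preceq T$. A session $\{\rr:P_\rr\}_\rr$ is \emph{typable} if there are
types $T_\rr$ with $P_\rr\in\sem{T_\rr}$ and $\varphi(\{\rr:T_\rr\}_\rr)$.
\end{definition}

Subsumption by $\preceq$ is applied once per role. It would be unsound under
recursion. With $A=\qq?a.A$ and $T=\rr?b.A$ we have $\qq?a.T\sublive T$, which
would give type $T$ to a process that never reads $b$.

\begin{lemma}[Fidelity]
\label{lem:fidelity}
If $\vdash P_\rr:U_\rr$ for all $\rr$ and $\varphi(\{\rr:U_\rr\}_\rr)$, then
$\varphi(\{\rr:P_\rr\}_\rr)$.
\end{lemma}
\begin{proof}
Relate a configuration of the session to a reachable configuration of the
context if each process has the corresponding type, and the queues hold the
same labels with well-sorted values. Typing is preserved by evaluating
conditionals and by substituting well-sorted values.

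The context has no reachable mismatch. So by (i), whenever a process listens to
a non-empty queue, both it and its type accept the head. Together with (ii)
and (iii), this shows that related configurations have no error and enable the
same tasks. By (iv), every step of the session is matched by the same step of
the context, and the results are related. Also, a process is $\mathbf 0$ iff
its type is $\End$. Hence each path of the session yields a path of the
context, and one is fair, good, without further steps, or final iff the other
is. \qed
\end{proof}

\section{Operational and Denotational Preciseness}
\label{sec:precise}

This section proves the following theorem, and then transfers it to processes.

\begin{theorem}[Preciseness for Typing Contexts]
\label{thm:main}
For all types $T'$ and $T$:
\begin{enumerate}
\item $T'\subdf T$ iff every $\df$-partner of $T$ is a $\df$-partner of $T'$,
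  iff this holds for every regular $\df$-partner;
\item $T'\sublive T$ iff every $\live$-partner of $T$ is a $\live$-partner of
  $T'$;
\item $T'\subreg T$ iff every regular $\live$-partner of $T$ is a
  $\live$-partner of $T'$.
\end{enumerate}
\end{theorem}

\subsection{Soundness}

For Step~3 we need the counterpart of Def.~\ref{def:runs} for the environment.
A \emph{run of $\Delta$} is a path of $\Delta$ with two changes. A message $m$
sent by $\qq$ to $\pp$ is not enqueued; instead the step is marked $\qq?m$.
There is also a step marked $\qq!m$, always possible, which appends $m$ to the
queue from $\pp$ to $\qq$. Histories and fair and good runs are defined as
before, for the roles other than $\pp$ and the queues held by the run.

\begin{lemma}[Splitting and Merging]
\label{lem:split}
\begin{enumerate}
\item A path of $\Delta,\pp:T$ splits into a run of $T$ and a run of $\Delta$
  with the same history, by delivering each output of $\pp$ at once. If the
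  path is fair, so are both runs. If both runs are good, so is the path.
\item A run of $T$ and a run of $\Delta$ with the same history merge into a
  path of $\Delta,\pp:T$. Its queue from $\pp$ to $\qq$ is the one held by
  $\Delta$ followed by $\outq(\qq)$. If both runs are fair, so is the path. If
  the path is good, so are both runs.
\end{enumerate}
The same holds for justness, if just runs of $T$ retain the delivery tasks.
\end{lemma}
\begin{proof}
(1) With immediate delivery, the queues of the path are those held by the two
runs. So the same tasks are enabled and the same errors occur.

(2) Synchronise the runs on their marks. Each has finitely many unmarked steps
between consecutive marks. Once no marks remain, alternate between the runs.
Deliveries leave the merged configuration unchanged, and all other steps are
steps of $\Delta,\pp:T$. Every state of either run occurs in the merge, and an
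error in either is an error of the path. This gives the claim on goodness.

For fairness, the only step that can be enabled in the path but in neither run
is the reception by some $\qq$ of a message still in $\outq(\qq)$. If $\qq$
receives from $\pp$ infinitely often, both tasks concerned are performed
infinitely often. Otherwise, from some point on, the merged queue is empty or
has a fixed message at its head. That message is eventually delivered.
Afterwards $\qq$ has the same enabled steps in the path as in the run of
$\Delta$. \qed
\end{proof}

\begin{lemma}[Soundness for Deadlock-Freedom]
\label{lem:sound-df}
If $T'\subdf T$ and $\df(\Delta,\pp:T)$, then $\df(\Delta,\pp:T')$.
\end{lemma}
\begin{proof}
Split a finite path of $\Delta,\pp:T'$. Let $h$ be the history, and let $s'$
and $E$ be the last states of the two runs. For each prefix $g$ of $h$,
$\Delta$ has a run with history $g$. By merging, no state in $\init T/g$ has a
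mismatch. So $h$ is $T$-safe and \eqref{eq:df} applies.

As $\lb{err}\notin\obs(\init T/h)$, the state $s'$ has no mismatch. As
$\lb{on}\in\obs(\init T/h)$, the state $E$ is part of a reachable configuration
of $\Delta,\pp:T$, so it has no mismatch either.

Suppose that the path has no further step. Then $s'$ is quiet, so $\init T/h$
has a quiet state. Merging it with $E$ gives a reachable configuration without
steps. This configuration is final, and so is $E$. If $s'$ were not
$(\End,\epsilon,\epsilon)$, then $\init T/h$ would have a stuck state. Merging
that state with $E$ would give a non-final configuration without steps, a
contradiction. \qed
\end{proof}

\begin{lemma}[Partners Yield Strategies]
\label{lem:strategies}
Let $\Delta$ be a $\live$-partner of $T$ such that $\qq?m\in\In(T)$ whenever
$\pp!m$ occurs in $\Delta(\qq)$.
\begin{enumerate}
\item The history of a fair run of $\Delta$ is not in $\Bad(T)$. If the run is
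  not good, its history is not in $\Hist(T)$.
\item For each finite run $\eta$ of $\Delta$, some strategy wins from the
  history of $\eta$. If $\Delta$ is regular, it is computable uniformly in
  $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise merging gives a fair path of $\Delta,\pp:T$ that is not good.

(2) The strategy continues $\eta$. In each round it enqueues the opponent's
delivery, if there is one. It then performs one step chosen as in
Lem.~\ref{lem:sched}, if one is enabled. It replies with the mark of that step,
or with $*$ if there is no mark. Every play extends $\eta$ to a fair run of
$\Delta$, so the strategy wins by (1). \qed
\end{proof}

\begin{lemma}[Soundness for Liveness]
\label{lem:sound-live}
Let $\live(\Delta,\pp:T)$. If $T'\sublive T$, or if $T'\subreg T$ and $\Delta$
is regular, then $\live(\Delta,\pp:T')$.
\end{lemma}
\begin{proof}
We may assume the hypothesis of Lem.~\ref{lem:strategies}. Indeed, redirect
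every offending output of $\Delta$ to a fresh role of type $\End$. Such an
output is never offered in $\Delta,\pp:T$, as it could not be received. So the
new context is still a partner of $T$. If it is also a partner of $T'$, then
for the same reason no redirected output is offered with $T'$. In that case
$\Delta,\pp:T'$ has the same paths and is live.

Split a fair path of $\Delta,\pp:T'$ into fair runs $\rho$ of $T'$ and $\eta$
of $\Delta$, with history $h\in\Hist(T')$. We must show that both are good.

Suppose $T'\sublive T$. By Lem.~\ref{lem:strategies}, $h$ is usable for $T$.
So $h\notin\Bad(T')$, and $\rho$ is good. Also $h\in\Hist(T)$, and $\eta$ is
good by Lem.~\ref{lem:strategies}(1).

Suppose $T'\subreg T$ and $\Delta$ is regular. Consider the runs of $\Delta$
whose deliveries are outputs occurring in $T'$. Padded with idle steps, they
are infinite words over a finite alphabet. The set $A_1$ of fair runs and the
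set $A_2$ of fair runs that are not good are arithmetical. We use Kleene's
normal form \cite[Ch.~16]{Rogers}: every arithmetical set of sequences is the
projection of the set of infinite branches of a computable tree, whose edges
are pairs of a letter and a natural number. Take such a tree for $A_j$, and
discard the nodes that do not project to a finite run. Mark each edge as its
step is marked, or by $*$, and give each node the strategy of
Lem.~\ref{lem:strategies}(2). We obtain effective plans $\plan_1,\plan_2$ for
$T$, where $|\plan_j|$ is the set of histories of $A_j$. The type $T'$ passes
both.

Since $h\in|\plan_1|$, we have $h\notin\Bad(T')$, so $\rho$ is good. If $\eta$
were not good, $|\plan_2|$ would meet $\Hist(T')$ at $h$. It would then meet
$\Hist(T)$, contradicting Lem.~\ref{lem:strategies}(1). \qed
\end{proof}

\subsection{Completeness}

\myparagraph{Complementary Contexts.}
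As in \cite{MY26}, Step~4 uses a scheduler $\cc$ that commands the peers of
$\pp$. Here every command is acknowledged, so that $\cc$ knows the order in
which messages enter and leave the queues of $\pp$.

\begin{definition}[Agents]\rm
\label{def:agent}
Fix finite non-empty sets $R$ of roles and $M$ of labels that contain those of
$T$ and $T'$. Let $\cc$ and $\zz$ be fresh roles, where $\zz$ has type $\End$,
and let $\Omega=\zz!\lb{tick}.\Omega$. Every $\qq\in R$ is an \emph{agent}, of
type
\begin{align*}
A={}&\textstyle\sum_{m\in M}\cc?\lb{put}_m.\pp!m.\cc!\lb{ok}.A
 \;+\;\cc?\lb{get}.\big(\sum_{m\in M}\pp?m.\cc!\lb{got}_m.A+\cc!\lb{none}.A\big)\\
 &+\textstyle\cc?\lb{wait}.\sum_{m\in M}\pp?m.\Omega\;+\;\cc?\lb{stop}.\End .
\end{align*}
The scheduler \emph{supplies} $\qq?m$ by performing
$\qq!\lb{put}_m.\qq?\lb{ok}$. It \emph{polls} $\qq$ by performing
$\qq!\lb{get}$ and accepting any answer. We read the answer $\lb{got}_m$ as
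$\qq!m$, and $\lb{none}$ as $*$.
\end{definition}

An agent can always complete a supply or a poll, and it accepts every output of
$T$ and $T'$. A path of such a context determines a run of the type at $\pp$:
record an arrival when an agent sends to $\pp$, and a delivery when an agent
receives from $\pp$. Conversely, any run over $R$ and $M$ arises in this way
from a scheduler that supplies and polls in the order of its history. Extra
polls do no harm, since they can be answered by $*$.

\begin{lemma}[Completeness for Deadlock-Freedom]
\label{lem:compl-df}
If $T'\not\subdf T$, some regular $\df$-partner of $T$ is not a $\df$-partner
of $T'$.
\end{lemma}
\begin{proof}
By \eqref{eq:df}, there are a $T$-safe $h$ and an observation
$o\in\obs(\init{T'}/h)\setminus\obs(\init T/h)$. Enlarge $R$ and $M$ to cover
$h$. The scheduler goes through $h$ in order. It supplies each arrival. For
each delivery $\qq!m$ it polls $\qq$, and becomes $\Omega$ unless the answer is
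$\qq!m$. At the end of $h$ it continues according to $o$:
\begin{center}
\begin{tabular}{l@{\quad}l}
$\lb{err}$: & it becomes $\Omega$;\\
$\lb{on}$: & it sends a fresh label to an agent, and ends;\\
$\lb{quiet}$: & it sends $\lb{wait}$ to all agents, and becomes $\zz?\lb{tick}$;\\
$\lb{stuck}$: & it sends $\lb{stop}$ to all agents, and ends.
\end{tabular}
\end{center}
This context is regular. With $T'$, follow a run with history $h$ to a state
exhibiting $o$. In the first two cases we reach a mismatch. In the last two we
reach a configuration that has no step and is not final.

With $T$, every history that occurs is a prefix of $h$ followed by deliveries.
Deleting a final delivery from a run changes neither the type reached nor
$\inq$. So all these histories are $T$-safe, and $\pp$ has no mismatch. The
only other possible mismatch is caused by the fresh label. That label is never
sent, since $o=\lb{on}$ means that $T$ has no run with history $h$.

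Now consider a reachable configuration without steps. No role is $\Omega$. So
$o$ is $\lb{quiet}$ or $\lb{stuck}$, all agents have read their last command,
and $\pp$ is in a state of $\init T/h$ without internal steps. If
$o=\lb{quiet}$, all agents are blocked on $\pp$. Then $\outq$ is empty, which
contradicts the choice of $o$. If $o=\lb{stuck}$, the state must be
$(\End,\epsilon,\epsilon)$, and the configuration is final. \qed
\end{proof}

\begin{lemma}[Completeness for Liveness]
\label{lem:compl-live}
Let $\plan$ be a plan for $T$ that $T'$ does not pass, and suppose that $\plan$
is a single branch or is effective. Then some $\live$-partner of $T$ is not a
$\live$-partner of $T'$. It is regular if $\plan$ is effective.
\end{lemma}
\begin{proof}
There are two cases.
\begin{itemize}
\item[(a)] There is $h\in|\plan|\cap\Bad(T')$.
\item[(b)] There is $h\in|\plan|\cap\Hist(T')$, and $|\plan|$ is disjoint from
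  $\Hist(T)$.
\end{itemize}
The context consists of the agents and the scheduler. In case (b) it also has
a \emph{watchdog} $\ww$ of type $\cc?\lb{go}$.

\smallskip\noindent\emph{The scheduler.}
It starts with $\nu$ at the root, and repeats the following.
\begin{enumerate}
\item Choose $n\in\mathbb N$. If $\nu n$ is not a node, or its edge is marked
  by an output outside $R$ and $M$, \emph{leave} with $*$.
\item Poll each agent in turn. On an answer $\xi\neq *$, leave with $\xi$.
\item If the edge is marked $\qq?m$, supply it. If it is marked $\qq!m$, poll
  $\qq$; on an answer $\xi\neq\qq!m$, leave with $\xi$.
\item Set $\nu$ to $\nu n$.
\end{enumerate}
To leave with $\xi$, the scheduler sends $\lb{go}$ to the watchdog, if there is
one, and then plays $f_\nu$ forever. The first move of the opponent is $\xi$.
Its later moves are the answers to polls of the agents in cyclic order. Every
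reply of $f_\nu$ other than $*$ is supplied.

If $\plan$ is a single branch, the first step always chooses the unique child.
The procedure is then an infinite tree over finitely many actions, that is, a
type.

If $\plan$ is effective, we implement the procedure by regular types, using two
more roles $\tp$ and $\vv$. The scheduler is the finite control of a Turing
machine. As in \cite{BZ83}, its tape circulates through the role $\tp$, of type
$K=\sum_a\cc?a.\cc!a.K$, where $a$ ranges over the tape alphabet. Each machine
step is one rotation of the tape. The role $\vv$ has type $V=\cc!\lb{now}.V$.
To choose $n$, the scheduler enters the loop
$N=\tp!\lb{stroke}.N+\vv?\lb{now}.N'$, and $N'$ reads the number of strokes
from the tape. Every $n$ can be chosen. On a fair path the loop ends, because
the reception from $\vv$ would otherwise be enabled forever. After leaving, the
scheduler still makes one rotation and one unused choice per round. So on a
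fair path $\tp$ and $\vv$ move forever, and all messages to and from them are
received.

\smallskip\noindent\emph{The context is a partner of $T$.}
Take a fair path. The scheduler never blocks, and it polls every agent
infinitely often. So the scheduler and the agents move forever, have no
mismatch, and receive all commands and answers. The run of $T$ determined by
the path is fair. For the delivery tasks, note that a message staying forever
at the head of $\outq(\qq)$ would be enabled at infinitely many polls of $\qq$.
In particular, every output of $\pp$ is received.

If the scheduler never leaves, the history lies in $|\plan|$. If it leaves at
$\nu$, the history is $g_\nu k$ for an outcome $k$ of $f_\nu$. Neither lies in
$\Bad(T)$, so the run of $T$ is good. In case (b) the scheduler must leave,
because the history is in $\Hist(T)$. So the watchdog receives $\lb{go}$.
Hence the path is good.

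\smallskip\noindent\emph{The context is not a partner of $T'$.}
Take a fair run $\rho$ of $T'$ with history $h$, which in case (a) is not good.
Let the scheduler follow a branch that spells $h$. Answer the polls of the
second step by $*$, and let the third step realise the marks of $\rho$.
Interleave the internal steps of $\rho$ as in Lem.~\ref{lem:split}. The
scheduler never leaves.

This path is fair. The tasks of $\pp$ behave as in $\rho$. Since $\rho$
delivers all outputs, each agent receives from $\pp$ infinitely often, or its
queue from $\pp$ is eventually empty. Every other task is performed infinitely
often or is never enabled. The path is not good: in case (a) $\rho$ is not
good, and in case (b) the watchdog waits forever. \qed
\end{proof}

Lemmas~\ref{lem:sound-df}, \ref{lem:sound-live}, \ref{lem:compl-df}
and~\ref{lem:compl-live} prove Thm.~\ref{thm:main}. In particular, all three
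relations are preorders.

\subsection{Preciseness for Processes}

\myparagraph{Characteristic Processes.}
The \emph{characteristic process} $P[T]$ is obtained from $T$ by sending a
fixed value of the right sort at each output, and binding an unused variable at
each input. Then $\vdash P[T]:T$. Moreover, a context and the session of its
characteristic processes have the same paths, up to payloads.

\begin{definition}[Preciseness]\rm
Fix one of the three settings. Write $\sess[P]$ for a session $\sess$ extended
with $\pp:P$. A pair $(T',T)$ is \emph{sound} if the following holds for all
$\sess$: whenever $\sess[Q]$ is typable for all $Q\in\sem T$, we have
$\varphi(\sess[P])$ for all $P\in\sem{T'}$. The relation $\preceq$ is
\emph{operationally precise} if it consists exactly of the sound pairs. It is
\emph{denotationally precise} if $T'\preceq T$ is equivalent to
$\sem{T'}\subseteq\sem T$.
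\end{definition}

\begin{theorem}[Preciseness]
\label{thm:operational}
In each of the three settings, typable sessions satisfy $\varphi$, and
$\preceq$ is operationally and denotationally precise.
\end{theorem}
\begin{proof}
Let $\vdash P_\rr:U_\rr$ and $U_\rr\preceq T_\rr$ for all $\rr$, with
$\varphi(\{\rr:T_\rr\}_\rr)$. Applying Thm.~\ref{thm:main} to one role at a
time gives $\varphi(\{\rr:U_\rr\}_\rr)$. By Lem.~\ref{lem:fidelity}, the
session satisfies $\varphi$.

If $T'\preceq T$, then $\sem{T'}\subseteq\sem T$ by transitivity. If
$\sem{T'}\subseteq\sem T$, then $(T',T)$ is sound by the first claim. Finally,
let $(T',T)$ be sound, and let $\Delta$ be a $\varphi$-partner of $T$ in the
class considered. Let $\sess$ consist of the characteristic processes of
$\Delta$. Then $\sess[Q]$ is typable for all $Q\in\sem T$, and
$P[T']\in\sem{T'}$. Hence $\varphi(\sess[P[T']])$, that is,
$\varphi(\Delta,\pp:T')$. By Thm.~\ref{thm:main}, $T'\preceq T$. \qed
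\end{proof}

\section{Message Reordering and Deciding Subtyping}
\label{sec:consequences}

We now compare the three relations with earlier ones, and show that the game
cannot be traded for a coinductive rule system.

\subsection{Message Reordering}

If $T'$ is a synchronous subtype of $T$ in the sense of \cite{MY26}, then
$\vdash P[T']:T$ by Def.~\ref{def:typing}. So by Lem.~\ref{lem:fidelity} and
Thm.~\ref{thm:main}, all three relations contain the synchronous one, on types
without delegation. By \eqref{eq:anticipate}, none contains the relation of
\cite{GPPSY23}. The next result says exactly which reorderings remain.

A type is \emph{choice-free} if every sum has one summand, so that it is a
finite or infinite word of actions. An \emph{event} of such a word, or of a
history, is the $k$-th input from $\qq$ or the $k$-th output to $\qq$, together
with its label.

\begin{proposition}[Reordering]
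\label{prop:reorder}
Let $T'$ and $T$ be choice-free. Then $T'\sublive T$ iff they have the same
events, and each input precedes the same outputs in both.
\end{proposition}
\begin{proof}
A fair run of $T$ proceeds up to the first input that does not arrive. So
$h\in\Hist(T)$ iff the deliveries of $h$ are exactly those outputs of $T$ whose
preceding inputs all occur in $h$, and each comes after these inputs. Such an
$h$ lies in $\Bad(T)$ iff its arrivals are not exactly the inputs of $T$. Hence
the stated condition gives $\Hist(T')=\Hist(T)$ and $\Bad(T')=\Bad(T)$, which
implies $T'\sublive T$.

Conversely, let $T'\sublive T$. From any finite history whose arrivals are
inputs of $T$, the strategy that sends the remaining inputs wins. So every
$h\in\Hist(T')$ whose arrivals are exactly the inputs of $T$ is usable, and
lies in $\Hist(T)\setminus\Bad(T')$. It follows that the two types have the
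same events. If an input $i$ precedes an output $o$ in $T$ but not in $T'$, we
can choose such an $h$ with $o$ before $i$. Then $h\notin\Hist(T)$, a
contradiction. If $i$ precedes $o$ in $T'$ but not in $T$, take
$h\in\Hist(T')$ whose arrivals are the inputs preceding $o$ in $T$. It does not
deliver $o$. So $h\notin\Hist(T)$, and $h$ is usable, again a contradiction.
\qed
\end{proof}

\subsection{Deciding Subtyping}

On regular types, a failure of $\subdf$ can always be found by search. To
compute $\obs(\init T/h)$, explore the states along $h$, discarding any output
sent to a queue that already holds $|h|+1$ labels. Such a queue is never
emptied along $h$, and a discarded output would never have been delivered. So
the exploration is finite and exact, and $\subdf$ is co-recursively enumerable
by \eqref{eq:df}.

Liveness is much harder. We use the following form of the infinite Post
correspondence problem. An \emph{instance} consists of a finite set $I$, a
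non-empty set $E\subseteq I$, and non-empty words $x_i,y_i$ for
$i\in I\uplus\{0\}$. A \emph{solution} is a sequence $i_1i_2\cdots\in I^\omega$
with infinitely many members in $E$, such that
\[
x_0x_{i_1}x_{i_2}\cdots=y_0y_{i_1}y_{i_2}\cdots .
\]
It is $\Sigma^1_1$-complete to decide whether an instance has a solution. This
is proved by Finkel \cite[\S\,3]{Finkel}, following Harel \cite{Harel86}.
Finkel's reduction fixes the first index of a solution, and $x_0,y_0$ are the
words of that index.

Write $\rr?w$ for the inputs of the letters of $w$ in order, and likewise for
outputs. Define $L_x$ as below, and $L_y$ in the same way from the words $y_i$:
\begin{align*}
L_x&=\textstyle\sum_{i\notin E}\qq?i.\rr?x_i.L_x
     +\sum_{i\in E}\qq?i.\rr?x_i.\uu?\lb{tick}.L_x,\\
T_{x,y}&=\sr?a.\uu?\lb{tick}.\rr?x_0.L_x
     +\uu?\lb{tick}.\sr?a.\uu?\lb{tick}.\rr?y_0.L_y .
\end{align*}
We write $T_{x,x}$ for the type that uses the words $x_i$ in both summands.

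\begin{lemma}[Hidden Race]
\label{lem:race}
A history $h$ without deliveries is outside $\Bad(T_{x,y})$ iff it consists of
one $a$ from $\sr$, infinitely many ticks from $\uu$, a solution from $\qq$,
and the common product of that solution from $\rr$. In that case every just run
with history $h$ is good.
\end{lemma}
\begin{proof}
If $h$ has this form, each summand consumes all four streams and never blocks
forever. Conversely, suppose that every fair run with history $h$ is good.
There is such a run, so $h$ contains $\sr?a$ and a tick. By delaying the first
step until both have arrived, we see that each summand is taken in some fair
run with history $h$. Both summands therefore run forever and consume all of
$h$. So the stream from $\rr$ equals both products. If $k$ indices lie in $E$,
the summands consume $k+1$ and $k+2$ ticks. These numbers are equal, so $k$ is
infinite. \qed
\end{proof}

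\begin{theorem}[Liveness Subtyping is Highly Undecidable]
\label{thm:hard}
Given regular $T'$ and $T$, it is $\Pi^1_1$-hard to decide whether every
$\live$-partner of $T$ is one of $T'$. This holds for arbitrary and for regular
partners, and also if liveness is defined with just paths in place of fair
paths.
\end{theorem}
\begin{proof}
Given an instance, let $T=T_{x,x}$ and $T'=C_{y_0}$. Here $b,b'$ range over
letters, $w$ ranges over suffixes of the words $y_i$, and
\begin{align*}
C_\epsilon&=\textstyle\sum_{i\in I}\qq?i.\uu?\lb{tick}.C_{y_i},&
C_{bw}&=\textstyle\rr?b.C_w+\sum_{b'\neq b}\rr?b'.\sr?a.G,\\
G&=\textstyle\sum_{i\in I}\qq?i.\uu?\lb{tick}.\sum_b\rr?b.G .
\end{align*}
By Lem.~\ref{lem:race}, a history without deliveries outside $\Bad(T)$ carries
one $a$, infinitely many ticks, an index sequence with infinitely many members
in $E$, and the product of the corresponding words $x_i$. On such a history, a
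just run of $T'$ consumes everything from $\qq$, $\rr$ and $\uu$. It consumes
$a$ iff the index sequence is not a solution of the instance. We show that
replacement is sound iff the instance has no solution.

Suppose there is none, and let $\Delta$ be a partner of $T$. Split a fair
(respectively just) path of $\Delta,\pp:T'$. Its history $h$ has no deliveries,
so $T$ has a fair run with history $h$. By merging, the run of $\Delta$ is good
and $h\notin\Bad(T)$. By the previous paragraph, the run of $T'$ is good as
well.

Suppose there is a solution. Fix $k\in E$, and write $[i]$ for $\pp!i.\rr!i$.
Consider the regular context
$\sr:\pp!a,\ \uu:U,\ \rr:\pp!x_0.X,\ \vv:V,\ \ww:W,\ \qq:Q$, where
\begin{align*}
U&=\pp!\lb{tick}.U,\qquad
X=\textstyle\sum_{i\in I}\qq?i.\pp!x_i.X,\qquad
W=\sum_{i\in I}\vv?i.\qq!i.W,\\
V&=\textstyle\sum_{i\notin E}\ww!i.V+\sum_{i\in E}\ww!i.\qq!\lb{done}.V,\qquad
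Q=\vv?\lb{done}.N+[k].D,\\
N&=\textstyle\sum_{i\notin E}\ww?i.[i].N+\sum_{i\in E}\ww?i.[i].Q,\\
D&=\textstyle\sum_{i\notin E}\ww?i.[k].D+\sum_{i\in E}\ww?i.\vv?\lb{done}.[k].D .
\end{align*}
On a just path, $\vv$ generates indices forever and $\ww$ forwards them. In
state $Q$, the role $\qq$ can always move. It enters $N$ only once the next
index in $E$ has been generated, so it returns to $Q$. In state $D$, every
awaited message is eventually sent. Thus $\qq$ receives all its messages, and
sends $\pp$ infinitely many indices in $E$, while $\rr$ sends the corresponding
words. By Lem.~\ref{lem:race}, every just path with $T$ is good. So this is a
partner of $T$ under both notions of fairness.

With $T'$, let $\vv$ generate the solution, and let $\qq$ always take the
summand $\vv?\lb{done}$. This gives a fair, hence just, path on which $a$ is
never received. \qed
\end{proof}

\begin{corollary}[No Coinductive Rule System]
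Let $\Phi$ be a monotone operator on sets of finitely coded judgements, such
that ``$j\in\Phi(X)$'' is arithmetical in $j$ and $X$. None of the relations in
Thm.~\ref{thm:hard} is computably many-one reducible to the greatest fixed
point of $\Phi$.
\end{corollary}
\begin{proof}
A judgement $j$ lies in the greatest fixed point iff some $X$ satisfies
$j\in X\subseteq\Phi(X)$. This is a $\Sigma^1_1$ condition, and no
$\Pi^1_1$-hard set is $\Sigma^1_1$. \qed
\end{proof}

Finally, the computability requirement in Def.~\ref{def:subreg} cannot be
dropped.

\begin{proposition}[Regular Contexts are Weaker]
On regular types, $\sublive$ is strictly contained in $\subreg$.
\end{proposition}
\begin{proof}
The inclusion follows from Thm.~\ref{thm:main}. Having a computable solution is
an arithmetical property of an instance, and having a solution is not. So some
instance has a solution but no computable one.

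For this instance, $T_{x,y}$ has a $\live$-partner, whose four roles output the
streams of Lem.~\ref{lem:race}. This is not a partner of $\End$, so
$\End\not\sublive T_{x,y}$. A regular partner would have a computable fair path
by Lem.~\ref{lem:sched}. Its history would be outside $\Bad(T_{x,y})$ by
merging, and would give a computable solution by Lem.~\ref{lem:race}. So there
is no regular partner, and $\End\subreg T_{x,y}$. \qed
\end{proof}

\section{Related Work and Conclusion}
\label{sec:related}

\myparagraph{Preciseness of Subtyping.}
The closest works are \cite{MY26} and \cite{GPPSY23}. Masters and Yoshida
\cite{MY26} treat synchronous mixed choice, including delegation and
interleaving. We borrow their idea of a scheduler that commands the peers of
the role under test, and their use of mixed choice to probe for an unexpected
output. Their scheduler follows the state of the supertype. Ours cannot observe
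that state, and follows a history and a strategy instead. Ghilezan et al.\
\cite{GPPSY23} treat asynchronous directed choice, and McDermott and Yoshida
\cite{MDY26} reformulate that relation. Its contexts contain no races, which is
why it can admit output anticipation. Bravetti, Padovani and Zavattaro
\cite{BPZ25} characterise fair asynchronous subtyping for binary types without
mixed choice. Li, Stutz and Wies \cite{LSW24} decide subtyping for
communicating automata relative to a fixed global type, rather than in all
contexts. Asynchronous subtyping is undecidable already for directed choice
\cite{BCZ17,LY17}. Thm.~\ref{thm:hard} places the mixed choice relation outside
the arithmetical hierarchy.

\myparagraph{Asynchronous Mixed Choice.}
Proki\'c et al.\ \cite{PPGSY25} allow choices over several participants,
provided that inputs and outputs are not mixed, and give a sound subtyping.
Barbanera and Dezani-Ciancaglini \cite{BD26} and Bocchi et al.\ \cite{BHVT26}
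ensure the correctness of asynchronous mixed choice through global types. Our
calculus is essentially that of \cite{BD26}, with values added.

\myparagraph{Trace and Testing Semantics.}
Describing a component together with its buffers by traces is a classical idea;
see Jonsson \cite{Jonsson94}, and \cite{BCLS25} for must-testing.
Def.~\ref{def:subdf} adapts to FIFO queues and mismatch errors the trace
characterisation of deadlock-freedom for open Petri nets by Stahl and Vogler
\cite{SV12}. Ignoring all behaviour after an error goes back to Dill
\cite{Dill89}. Restricting a preorder to behaviour that some partner can
support appears as usability in \cite{BH15} and as controllability in
\cite{BLZ21}. Here that restriction concerns infinite histories, and its
effective form is what makes the result exact for recursive types.

\myparagraph{Conclusion and Future Work.}
We have determined the precise subtyping for asynchronous mixed choice
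multiparty sessions, for deadlock-freedom and for liveness under fair
reception, in arbitrary and in regular contexts. The relation for
deadlock-freedom is coinductive, and those for liveness provably have no such
presentation with arithmetical side conditions. Two problems remain open. One
is to add delegation and interleaving. The other is to characterise the precise
relation for liveness on just paths, where our scheduler can no longer rely on
repeated polls to collect every output.

\end{document}
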